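\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\Qbar{\overline{\mathbb Q}}
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\def\n{\mathfrak n}
\def\rr{\mathfrak r}
\def\kk{\mathfrak k}
\def\m{\mathfrak m}
\def\X{\mathcal X}
\def\I{\mathcal I}
\def\LL{\mathcal L}
\def\G{\mathcal G}
\def\OO{\mathcal O}
\def\eps{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\subjclass[2020]{14D15, 14D23, 17B40, 17B56}
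\keywords{Lie algebras, moduli space, versal deformations, jump deformations, universality}
\title[Universality of the Moduli Space of Lie Algebras]{Universality of the Moduli Space of Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which spaces occur as open parts of the moduli space of finite
dimensional Lie algebras. Let an algebraic group $G$ act linearly on a
quasi-projective scheme $X$, both defined over the algebraic numbers. We
construct a Zariski open set of perfect Lie algebras whose isomorphism classes
are the orbits of $G$ in $X$. Their jump deformations are the inclusions between
orbit closures, their outer automorphism groups are the stabilizers, and their
miniversal deformations are those of the stack $[X/G]$. Over $\Q$, the stacks
which can be realized in this way are exactly the quotients of quasi-affine
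schemes by general linear groups.
\end{abstract}

\maketitle

\section{Introduction}
The moduli space of $n$ dimensional Lie algebras is the quotient of the scheme
$L_n$ of solutions of the Jacobi identity by changes of basis \cite{KN}. It has
been described completely only for small $n$. For $n=4$, Fialowski and Penkava
\cite{FP4} computed all the miniversal deformations. They found the orbifold
$\PP^2/\Sigma_3$, two one dimensional families and a few exceptional points,
joined by jump deformations. They obtained a similar picture for $n=5$
\cite{FP5}, and conjectured that in every dimension the strata are projective
orbifolds of this simple kind \cite{FPa}. Behind this work lies a general
question: what can the moduli space of Lie algebras look like? One wants to know
which parameter spaces occur, which symmetry groups, which patterns of jump
deformations and which bases of versal deformations, and in what combinations.

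The purpose of this paper is to answer that question. Every quotient of a
quasi-projective scheme by a linear action of an algebraic group, defined over
the algebraic numbers, occurs as an open part of the moduli space, with all of
its structure.

\begin{thm}\label{main}
Let $G$ be a linear algebraic group, $V$ a representation of $G$, and
$X\subseteq\PP(V)$ a $G$-stable locally closed subscheme, all defined over
$\Qbar$. For some $n$ there is a $G$-equivariant algebraic family
$(\g_x)_{x\in X(\C)}$ of $n$ dimensional perfect complex Lie algebras with
trivial center which has the following properties.
\begin{enumerate}
\item The Lie algebra structures isomorphic to some $\g_x$ form a Zariski open
subset of $L_n(\C)$.
\item $\g_x\cong\g_{x'}$ if and only if $x'\in Gx$.
\item $\g_x$ has a jump deformation to $\g_{x'}$ if and only if
$x\in\overline{Gx'}\setminus Gx'$.
\item The algebraic group $\Out(\g_x)=\Aut(\g_x)/\Inn(\g_x)$ is isomorphic to
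the stabilizer $G_x$.
\item The miniversal deformation of $\g_x$ has the same base as that of the
point $x$ of the stack $[X/G]$. For finite $G$ this base is
$\widehat\OO_{X,x}$.
\end{enumerate}
\end{thm}

The scheme $X$ may be reducible or nonreduced, and $G$ may be disconnected or
nonreductive. Some arithmetic hypothesis is needed, because the $L_n$ have only
countably many components in all. Theorem \ref{stack} below gives the result in
the language of stacks, where it has a converse.

It is easy to write down families of Lie algebras with many parameters. The
difficulty is to ensure that they have no other deformations and no other
isomorphisms. Universality theorems of the kind proved by Mn\"ev \cite{Mn} and
Vakil \cite{Va} describe germs, up to smooth factors. Theorem \ref{main} is
global, has no smooth factors, and controls stabilizers and degenerations at the
same time. As special cases, every projective variety over $\Qbar$ is the moduli
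space of an open set of Lie algebras, and every linear algebraic group over
$\Qbar$ is the outer automorphism group of a rigid Lie algebra. The construction
also answers, in characteristic zero, a question of Bragg and Lieblich
\cite{BL} about residual gerbes.

The paper is arranged as follows. After fixing notation, we rewrite an arbitrary
quotient stack in terms of representations of a finitely presented group on a
tensor product. We then turn these representations into graded nilpotent Lie
algebras. Next we replace the grading by the action of a semisimple Lie algebra,
and attach rigid pieces which remove the automorphisms that the grading would
leave behind. After comparing this with earlier constructions, we compute all
deformations and isomorphisms of the resulting algebras. The last step is to
assemble these results into a description of the moduli space.

\section{Preliminaries}
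Schemes and stacks are of finite type over $\Q$ unless another field is named.
The scheme $L_n\subseteq\Hom(\bigwedge^2\Q^n,\Q^n)$ is defined by the Jacobi
identity, and $\LL_n=[L_n/\GL_n]$ is the stack of vector bundles of rank $n$
with a Lie bracket.

A complex Lie algebra $\g$ has a \emph{jump deformation} to $\g'\not\cong\g$ if
there is a family over a curve with one fiber $\g$ and all other fibers
isomorphic to $\g'$. Equivalently, $\g$ lies in the closure of the orbit of
$\g'$. The base of the \emph{miniversal deformation} \cite{FF} is the hull of
the functor of deformations over local Artin algebras. Its tangent space is
$H^2(\g,\g)$. A point of an algebraic stack has a miniversal deformation in the
same sense. For perfect $\g$, the group $\Inn(\g)$ of inner automorphisms is the
connected algebraic subgroup of $\Aut(\g)$ with Lie algebra $\ad\g$.

Call a stack \emph{basic} if it has the form $[X/\GL_N]$ with $X$ quasi-affine,
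that is, if it admits a quasi-affine morphism to some $B\GL_N$. Among stacks
with affine stabilizers, these are the ones on which every coherent sheaf is a
quotient of a vector bundle \cite{To,Gr}. We need only the following standard
examples.

\begin{lem}\label{basic}
Over a field of characteristic zero, $[X/G]$ is basic whenever $X$ is a
$G$-stable locally closed subscheme of $\PP(V)$.
\end{lem}

\begin{proof}
Replacing $X$ by its punctured cone and $G$ by $G\times\Gm$, we may assume $X$
quasi-affine. It is then enough to treat $BG$. By Chevalley's theorem, $G$ is
the stabilizer of a line in a representation of some $\GL_N$. Hence it is the
stabilizer of a vector for $\GL_N\times\Gm$, and $BG\to B(\GL_N\times\Gm)$ is
quasi-affine. Finally $B(\GL_N\times\Gm)\to B\GL_{N+1}$ is affine.
\end{proof}

Inner automorphisms are present at every nonabelian point of $\LL_n$, so they
must be discarded before $\LL_n$ can be compared with an arbitrary stack. Let
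$\g$ be a family of $n$ dimensional perfect Lie algebras with trivial center
over a stack $\X$. Let $\I$ be a smooth affine group scheme over $\X$, acting
faithfully on $\g$, whose geometric fibers are the groups of inner
automorphisms. The classifying stack $B_\X\I$ parameterizes a point of $\X$
together with an $\I$-torsor. Twisting $\g$ by the torsor gives a morphism
$$B_\X\I\longrightarrow\LL_n.$$
We say that $\g$ \emph{realizes} $\X$ if this morphism is an open immersion for
such an $\I$. In that case $\X$ is obtained from an open substack of $\LL_n$ by
dividing each automorphism group by the inner automorphisms.

\begin{thm}\label{stack}
An algebraic stack of finite type over $\Q$ is realized by a family of Lie
algebras if and only if it is basic.
\end{thm}

Both theorems will be proved in Section \ref{desc}.

\section{Quotient Stacks and Representations of Groups}

\subsection{Typed presentations}
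Fix positive integers $m_1,\dots,m_k$. Over a variable scheme, consider vector
bundles $A_j$ of rank $m_j$ with nowhere vanishing sections $v_j$, and put
$A=A_1\otimes\dots\otimes A_k$. A \emph{type} is a vector
$\eps\in\{0,1,2\}^k$, and types are ordered coordinatewise. An endomorphism $f$
of $A$ \emph{has type} $\eps$ if
\begin{itemize}
\item $f$ commutes with $\End(A_j)$ whenever $\eps_j=0$;
\item $f$ preserves the subbundle $v_j\otimes\bigotimes_{i\ne j}A_i$ whenever
$\eps_j=1$.
\end{itemize}
These endomorphisms form a subalgebra of $\End(A)$ which grows with $\eps$. It
contains the inverse of each of its elements which is invertible in $\End(A)$.

A \emph{typed algebra presentation} $\mathcal A$ consists of the numbers $m_j$,
finitely many variables each with a type, and finitely many noncommutative
polynomials in these variables with integer coefficients. The stack
$\Rep(\mathcal A)$ parameterizes the $(A_j,v_j)$ together with endomorphisms of
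$A$, of the prescribed types, on which the polynomials vanish. Its morphisms are
the tuples of isomorphisms of the $(A_j,v_j)$ whose tensor product intertwines
the endomorphisms.

A \emph{typed group presentation} is a finite presentation of a group $\Gamma$
with a type for each generator, together with the numbers $m_j$. The stack
$\Rep(\Gamma)$ is defined in the same way, using actions of $\Gamma$ on $A$ in
which each generator has its prescribed type.

\subsection{From quotient stacks to algebras}

\begin{prop}\label{alg}
Every basic stack is an open substack of some $\Rep(\mathcal A)$.
\end{prop}

\begin{proof}
Write the stack as $[X/G]$, with $X$ quasi-affine and $G=\GL(E_0)$, $E_0\ne0$.
Let $E=\Q v\oplus E_0$, with $G$ fixing $v$, and let $p$ be the projection onto
$\Q v$. The decomposition
$E^{\otimes k}=\bigoplus_{I\subseteq\{1,\dots,k\}}E_0^{\otimes I}$ and
Schur--Weyl duality give two facts (compare \cite{So}).
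\begin{enumerate}
\item[(a)] The algebra $\End_G(E^{\otimes k})$ is generated by the
transpositions $s_{ij}$ of the factors and the operators $p_j$, where $p_j$ is
$p$ acting in the $j$th factor.
\item[(b)] A polynomial representation of $G$ without trivial summands is a
direct summand of $E^{\otimes k}$ for all large $k$. Indeed, an irreducible one
of degree $i\ge1$ occurs at least $\binom ki$ times.
\end{enumerate}
Any representation $V$ satisfies the hypothesis of (b) after tensoring with a
high power $Z$ of the determinant. Hence $V=\Hom(Z,V\otimes Z)$ embeds in
$\End(E^{\otimes a})$ for large $a$. Since $X$ has an equivariant immersion into
some representation, $X$ is open in a closed $G$-stable subscheme
$\overline X\subseteq\End(E^{\otimes a})$. The ideal of $\overline X$ is
generated by a finite dimensional $G$-submodule. So $\overline X$ is the zero
scheme of an equivariant polynomial map $\Phi:\End(E^{\otimes a})\to V'$, of
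degree at most $l$, say, with $l\ge1$.

We first express the condition $\Phi(f)=0$ as an operator equation. Put
$F=E^{\otimes al}$. By polarization,
$$\Phi(f)=\sum_{i=0}^l\Lambda_i(f^{\otimes i}\otimes1)$$
for equivariant linear maps $\Lambda_i:\End(F)\to V'$. Choose $Z$ so that (b)
applies to $Z$, $V'\otimes Z$ and $F^*\otimes Z$. For large $k\ge3$, the modules
$Z$ and $V'\otimes Z$ are then summands of $E^{\otimes k}$, and $F^*\otimes Z$
is a summand of $E^{\otimes(k-al)}$. Thus
$\End(F)\otimes Z=F\otimes F^*\otimes Z$ is a summand of $E^{\otimes k}$, on
which operators in the first $al$ factors act by left multiplication. Extend the
maps
$$\alpha:Z\to\End(F)\otimes Z,\quad z\mapsto1\otimes z,
\qquad
\beta_i=\Lambda_i\otimes1:\End(F)\otimes Z\to V'\otimes Z$$
by zero to elements of $\End_G(E^{\otimes k})$. The operator
$$P=\sum_i\beta_i\,(f^{\otimes i}\otimes1)\,\alpha$$
is the extension by zero of $z\mapsto\Phi(f)\otimes z$. Over any $\Q$-algebra,
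it vanishes exactly when $\Phi(f)$ does. By (a), $P$ is a noncommutative
polynomial in the $s_{ij}$, the $p_j$ and $f\otimes1$. After clearing
denominators, its coefficients are integers.

Now define $\mathcal A$. Take $m_1=\dots=m_k=\dim E$ and the following
variables, whose types are $0$ in all positions not mentioned:
\begin{itemize}
\item $s_{ij}=s_{ji}$, of type $2$ at $i$ and $j$;
\item $p_j$, of type $1$ at $j$;
\item $f$, of type $2$ at $1,\dots,a$.
\end{itemize}
Impose defining relations of $\Sigma_k$ on the transpositions $s_{ij}$, together
with
$$p_j^2=p_j,\qquad s_{ij}p_js_{ij}=p_i,\qquad s_{ij}p_ip_j=p_ip_j,\qquad P=0.$$
Consider the open substack on which each $p_j\in\End(A_j)$ has rank one, each
$p_jv_j$ is nowhere zero, and each $s_{ij}\in\End(A_i)\otimes\End(A_j)$ is a
nondegenerate tensor. We claim that it is $[\overline X/G]$.

On this substack, the image of $p_j$ is spanned by $v_j$. For distinct $i,j,h$,
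contract the relation $s_{ij}s_{jh}s_{ij}=s_{ih}$ with all linear forms on
$\End(A_h)$. By nondegeneracy, conjugation by $s_{ij}$ carries $\End(A_j)$ onto
$\End(A_i)$. It also centralizes $\End(A_h)$. Hence a permutation taking $j$ to
$i$ induces an algebra isomorphism $\theta_{ij}:\End(A_j)\to\End(A_i)$. This
isomorphism does not depend on the permutation, because the stabilizer of $j$ is
generated by transpositions which fix $j$. So
$\theta_{ij}\theta_{jh}=\theta_{ih}$ and $\theta_{ij}(p_j)=p_i$.

Evaluation at $v_j$ identifies $\End(A_j)p_j$ with $A_j$. Therefore there is a
unique isomorphism $A_j\to A_1$ which induces $\theta_{1j}$ and takes $v_j$ to
$v_1$. Use it to identify every $A_j$ with $A_1$. Then $s_{ij}$ induces the same
automorphism of $\End(A)$ as the transposition of the factors $i$ and $j$. The
two operators differ by a scalar, and the relation $s_{ij}p_ip_j=p_ip_j$ makes
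this scalar $1$.

What remains is the bundle $\ker p_1$, of rank $\dim E_0$, and an endomorphism
$f$ of $(\OO\oplus\ker p_1)^{\otimes a}$ with $\Phi(f)=0$. This is an object of
$[\overline X/G]$. All the identifications were canonical, so they are respected
by morphisms. Conversely, the transposition $\sum e_{bc}\otimes e_{cb}$ is a
nondegenerate tensor, so every object of $[\overline X/G]$ arises in this way.
The claim follows, and $[X/G]$ is open in $[\overline X/G]$.
\end{proof}

\subsection{From algebras to groups}

\begin{prop}\label{grp}
Every $\Rep(\mathcal A)$ is an open substack of some $\Rep(\Gamma)$.
\end{prop}

\begin{proof}
We may assume that the polynomials have no constant terms. Indeed, we can replace
$1$ by a new variable $\iota$ of type $(0,\dots,0)$, subject to $\iota^2=\iota$
and the open condition that $\iota$ be invertible.

Adjoin a new tensor factor $(A_0,v_0)$ of rank $3$. Let $\Omega$ be the group of
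signed permutation matrices of size $3$, and let $d_i\in\Omega$ change the sign
of the $i$th coordinate. The generators of $\Gamma$ are of two kinds. The
elements of $\Omega$ are generators of type $(2,0,\dots,0)$, except that $d_1$
has type $(1,0,\dots,0)$. For each variable $f$ of type $\eps$ there is a
generator $r_f$ of type $(1,\eps)$.

To each polynomial $P$ without constant term, written in some fixed way using
sums, differences and products, we attach a word $u[P]$ by the rules
\begin{gather*}
u[f]=r_fd_1,\qquad u[P\pm Q]=u[P]\,u[Q]^{\pm1},\\
u[PQ]=\bigl[(23)\,u[P]\,(23),\ (13)\,u[Q]\,(13)\bigr].
\end{gather*}
Here $[g,h]=ghg^{-1}h^{-1}$. The relations of $\Gamma$ are the multiplication
table of $\Omega$, the relations $r_f^2=1$ and $r_fd_3=d_3r_f$, and $u[P]=1$ for
each polynomial $P$ of $\mathcal A$.

We impose three conditions. The action of $\Omega$ on $A_0$ has the character of
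the standard representation; $d_1v_0=-v_0$; and each $r_f$ acts by $-1$ on
$v_0\otimes A$ and by $+1$ on $(A_0/\OO v_0)\otimes A$. These conditions are
open, since characters of finite groups are locally constant in families.

The standard representation of $\Omega$ is absolutely irreducible, and the
$(-1)$-eigenspace of $d_1$ is a line. So there is a unique equivariant
isomorphism $A_0\cong\OO^3$ taking $v_0$ to the first basis vector. Since $r_f$
commutes with $d_3$, we get
$$r_f=\begin{bmatrix}-1&b_f&0\\0&1&0\\0&0&1\end{bmatrix},\qquad b_f\in\End(A).$$
Such a matrix is always an involution, and it has type $(1,\eps)$ exactly when
$b_f$ has type $\eps$. Moreover, $r_fd_1$ is the elementary matrix
$e_{12}(b_f)$. From $e_{12}(b)e_{12}(b')=e_{12}(b+b')$ and
$[e_{13}(b),e_{32}(b')]=e_{12}(bb')$, it follows that $u[P]$ acts as
$e_{12}(P(b))$. Thus the open substack is $\Rep(\mathcal A)$.
\end{proof}

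\section{Graded Nilpotent Lie Algebras}
Let $e_1,\dots,e_r$ be the standard basis of $\N^r$. Let
$d:\N^r\setminus\{0\}\to\N$ be a finitely supported function with $d(e_i)=1$ for
all $i$. We denote by $\G_d$ the stack of graded Lie algebras
$\n=\bigoplus_w\n_w$, where $\n_w$ is a vector bundle of rank $d(w)$, together
with a generator $\xi_i$ of each line bundle $\n_{e_i}$. If $E_w=\Q^{d(w)}$,
then
$$\G_d=[Y/H],\qquad H=\prod_{w\notin\{e_1,\dots,e_r\}}\GL(E_w),$$
where $Y$ is the affine scheme of graded Lie brackets on $\bigoplus_wE_w$.

\begin{prop}\label{graded}
Every $\Rep(\Gamma)$ is an open substack of some $\G_d$. Consequently, so is
every basic stack.
\end{prop}

The rest of this section proves the first assertion; the second then follows
from Propositions \ref{alg} and \ref{grp}. We number the tensor factors
$1,\dots,k$ again and write $\mathbf2=(2,\dots,2)$.

\subsection{The presentation complex}
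Let $\Delta$ be the complex with one vertex $o$, a loop for each generator of
$\Gamma$, and a $2$-cell for each relation. Put $\Delta_{\mathbf2}=\Delta$. For
$\eps\ne\mathbf2$, let $\Delta_\eps$ be the union of $o$ and the loops of the
generators of type at most $\eps$. Write $\Gamma_\eps=\pi_1(\Delta_\eps,o)$.
Thus $\Gamma_{\mathbf2}=\Gamma$, and the other $\Gamma_\eps$ are free.

Triangulate $\Delta$ so that every $\Delta_\eps$ is a full subcomplex, and
regard simplices as nonempty sets of vertices. Let $U_\eps$ be the poset of
simplices having at least one vertex in $\Delta_\eps$. The map
$I\mapsto I\cap\Delta_\eps$ is a deformation retraction of $U_\eps$ onto the
poset of simplices of $\Delta_\eps$. Consequently, evaluation at $\{o\}$ gives
an equivalence between the following two categories: functors from $U_\eps$ to
vector bundles which send all arrows to isomorphisms, and vector bundles with an
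action of $\Gamma_\eps$. These equivalences are compatible with the inclusions
$U_\eps\subseteq U_{\eps'}$ for $\eps\le\eps'$.

\subsection{The weights}
The basis of $\N^r$ consists of a vector $e_q$ for each vertex $q$ of the
triangulation, vectors $e_j$ for $1\le j\le k$, and two more vectors $e_*$ and
$e_\dagger$. We identify $\eps$ with $\sum_j\eps_je_j$. The function $d$ is
given in Table \ref{weights} and is zero elsewhere. Note that
$C_{00}=\n_{e_\dagger}$, with its generator $\xi_\dagger$. We put
$L=M_{\{o\},0}$, which has rank one.

\begin{table}[ht]
\begin{center}
\begin{tabular}{llll}
Name&Weight&Range&Rank\\
\hline
$\xi_q,\ \xi_j,\ \xi_*$&$e_q,\ e_j,\ e_*$&&$1$\\
$A_j$&$2e_j$&$1\le j\le k$&$m_j$\\
$M_{I,\eps}$&$2e_*+\sum_{q\in I}e_q+\eps$&$I\in U_\eps$&$\prod_{\eps_j=2}m_j$\\
$C_{ab}$&$e_\dagger+ae_*+be_o$&$0\le a\le2,\ 0\le b\le1$&$1$\\
\hline
\end{tabular}
\end{center}
\caption{The Weight Spaces}\label{weights}
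\end{table}

Call the elements in the first two rows \emph{operators}. Two operators have
zero bracket: the sum of their weights is not a weight, except for $e_j+e_j$,
and $[\xi_j,\xi_j]=0$. The coordinates $e_*$ and $e_\dagger$ show that the only
possible brackets are
\begin{gather*}
\xi_q:M_{I,\eps}\to M_{I\cup\{q\},\eps}\ \ (q\notin I),\qquad
\xi_j:M_{I,\eps}\to M_{I,\eps+e_j},\\
A_j\otimes M_{I,\eps}\to M_{I,\eps+2e_j},\\
\xi_*:C_{ab}\to C_{a+1,b},\qquad \xi_o:C_{a0}\to C_{a1},\qquad
L\otimes C_{00}\to C_{21},
\end{gather*}
whenever source and target are in the table. If three weights add up to a
weight, at least two of them belong to operators. So the Jacobi identity says
exactly that the operators commute on $\bigoplus M_{I,\eps}$ and on
$\bigoplus C_{ab}$.

The set of indices $(I,\eps)$ is convex: it contains every pair lying between
two of its members. Commutativity on $\bigoplus M_{I,\eps}$ therefore amounts to
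three statements.
\begin{itemize}
\item For each $\eps$, the $\xi_q$ make $I\mapsto M_{I,\eps}$ a functor $M_\eps$
on $U_\eps$.
\item The maps $\xi_j:M_\eps\to M_{\eps+e_j}$ and
$A_j\otimes M_\eps\to M_{\eps+2e_j}$ are natural transformations on $U_\eps$.
\item The transformations belonging to different indices $j$ commute.
\end{itemize}
There is no condition involving a single $j$, because $\eps_j$ cannot be raised
by $3$ or more.

\subsection{The open substack}
Write $F_\eps=M_{\{o\},\eps}$, and impose the following open conditions.
\begin{enumerate}
\item The listed maps between the $C_{ab}$, and the map
$L\otimes C_{00}\to C_{21}$, are isomorphisms.
\item All arrows of the functors $M_\eps$ are isomorphisms.
\item If $\eps_j=0$, then $\xi_j:F_\eps\to F_{\eps+e_j}$ and
$A_j\otimes F_\eps\to F_{\eps+2e_j}$ are isomorphisms.
\item Each map $\xi_j^2:L\to F_{2e_j}$ is nowhere zero.
\end{enumerate}
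By (1), the $C_{ab}$ are trivialized by the images of $\xi_\dagger$, and the
bracket $L\otimes C_{00}\to C_{21}$ is the same thing as a generator $\ell$ of
$L$. By (2), the functors $M_\eps$ amount to actions of $\Gamma_\eps$ on
$F_\eps$, for which the maps $\xi_j$ and $A_j\otimes F_\eps\to F_{\eps+2e_j}$
are $\Gamma_\eps$-equivariant.

By (3), applying operators to $\ell$ identifies $F_\eps$ with
$\bigotimes_{\eps_j=2}A_j$ and turns the maps in (3) into identity maps. By (4),
there are unique nowhere vanishing sections $v_j$ of $A_j$ with
$\xi_j^2\ell=[v_j,\ell]$. Since operators with different indices commute, the
map $\xi_j:F_\eps\to F_{\eps+e_j}$ for $\eps_j=1$ is tensor multiplication by
$v_j$. The $\xi_j$ thus embed $F_\eps$ in $F_{\mathbf2}=A$ as the subbundle
$$\bigotimes_{\eps_j<2}v_j\otimes\bigotimes_{\eps_j=2}A_j .$$
In particular, the action of $\Gamma_\eps$ on $F_\eps$ is determined by the
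action $\rho$ of $\Gamma$ on $A$.

It remains to see which $\rho$ occur. Let $\gamma$ be a generator of type $\eps$
with $\eps_j<2$. Let $\eps'$ have coordinate $\eps_j$ at $j$ and $2$ elsewhere,
so that $\gamma\in\Gamma_{\eps'}$. If $\eps_j=0$, equivariance of
$A_j\otimes F_{\eps'}\cong A$ shows that $\rho(\gamma)$ commutes with
$\End(A_j)$. If $\eps_j=1$, equivariance of $F_{\eps'}\subseteq A$ shows that
$\rho(\gamma)$ preserves $v_j\otimes\bigotimes_{i\ne j}A_i$. So every generator
has its prescribed type.

Conversely, suppose that every generator has its prescribed type. Then
$\Gamma_\eps$ preserves $F_\eps\subseteq A$, and acts trivially in each factor
with $\eps_j=0$. All the required maps are therefore equivariant.

Finally, a morphism in $\G_d$ fixes the $\xi_i$, and hence $\ell$. It is thus
determined by its restrictions to the $A_j$, and these are precisely the tuples
preserving the $v_j$ and intertwining $\rho$. The open substack is
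$\Rep(\Gamma)$, and Proposition \ref{graded} is proved.

\section{Extensions of a Semisimple Algebra by a Nilpotent Ideal}
A graded Lie algebra has many deformations which do not respect the grading. The
usual remedy is to adjoin a torus, but this does not serve here. If the
stabilizer of our point has positive dimension, its derivations can be used to
deform the action of the torus. We shall record the grading by highest weights
of a semisimple Lie algebra instead. The grading derivations then become outer,
and we need a device which removes them without adding parameters. We construct
this device first.

\subsection{The algebras $\kk_i$}
Put $b_t=28\cdot2^t+1$, so that $b_0=29$, $b_1=57$ and $b_{t+1}=2b_t-1$. For
$i\ge1$, let $\nu_i=2b_i-10$ and
$$D_i=\{1,2,5,9,10,17,18\}\cup\{29,30,\dots,34\}\cup\{b_t,\,b_t+1:1\le t\le i\}.$$
For example, $\nu_1=104$. The set $D_i$ has $13+2i$ elements, all at most
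$\nu_i-3$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ll}
$c$&Pairs $a\le b$ in $D_i$ with $a+b\equiv c\pmod{\nu_i}$\\
\hline
$2$&$(1,1)$\\
$10$&$(1,9),\ (5,5),\ (b_i,b_i)$\\
$18$&$(1,17),\ (9,9)$\\
$30$&$(1,29)$\\
$31,\ 32,\ 33$&$(1,c-1),\ (2,c-2)$\\
$34$&$(1,33),\ (2,32),\ (5,29),\ (17,17)$\\
$b_t+1\quad(1\le t\le i)$&$(1,b_t),\ (b_{t-1},b_{t-1})$\\
\hline
\end{tabular}
\end{center}
\caption{Sums in $D_i$}\label{sums}
\end{table}

\begin{lem}\label{sumlem}
No sum of two elements of $D_i$ is divisible by $\nu_i$. Table \ref{sums} lists
all pairs whose sum is congruent to an element $c$ of $D_i$. In each case
$a+b=c$, except that $b_i+b_i=\nu_i+10$.
\end{lem}

\begin{proof}
For $a\le b\le34$, the sum is at most $68<\nu_i$, and the assertion is a direct
check on thirteen numbers.

Now let $b\in\{b_t,b_t+1\}$ with $t\ge1$. If $a<b_t$, then
$a\le\max(34,b_{t-1}+1)\le b_t-13$. So $b_t<a+b\le2b_t-12$, which is less than
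both $\nu_i$ and $b_{t+1}$. This gives only the pair $(1,b_t)$.

Otherwise $a+b$ is $2b_t$, $2b_t+1$ or $2b_t+2$. For $t<i$, these numbers are
$b_{t+1}+1$, $b_{t+1}+2$ and $b_{t+1}+3$. For $t=i$, they are $\nu_i+10$,
$\nu_i+11$ and $\nu_i+12$. In either case only the first gives an element of
$D_i$.
\end{proof}

Let $W_i=\Q^{\nu_i}$ and
$$\kk_i=\bigoplus_{a\in D_i}{\textstyle\bigwedge^a}W_i .$$
We use Pieri's rules for $\SL_\nu$, writing an irreducible module as its highest
weight, with $\omega_0=\omega_\nu=0$:
\begin{align}
{\textstyle\bigwedge^a\otimes\bigwedge^b}
 &=\bigoplus_{\max(0,a+b-\nu)\le t\le\min(a,b)}(\omega_{a+b-t}+\omega_t),\label{p1}\\
\Sym^p\otimes{\textstyle\bigwedge^a}
 &=(p\omega_1+\omega_a)\oplus((p-1)\omega_1+\omega_{a+1})\qquad(p\ge1),\label{p2}\\
\Sym^p\otimes\Sym^q
 &=\bigoplus_{0\le t\le\min(p,q)}((p+q-2t)\omega_1+t\omega_2).\label{p3}
\end{align}
By \eqref{p1}, there is one equivariant map
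$\bigwedge^a\otimes\bigwedge^b\to\bigwedge^c$, up to a scalar, for each entry of
Table \ref{sums}, and there are no others among the summands of $\kk_i$. These
maps are wedge products. For the pair $(b_i,b_i)$, it is the wedge product of
$\bigwedge W_i^*$, after identifying $\bigwedge^{b_i}W_i$ with
$\bigwedge^{b_i-10}W_i^*$. Whenever $a=b$, the degree involved is odd, so the
map is alternating. An invariant alternating bracket on $\kk_i$ is therefore
given by arbitrary coefficients $c_{a,b}$, one for each pair in the table.

Let $Q_i$ be the scheme of invariant Lie brackets on $\kk_i$ with all $c_{a,b}$
invertible. The torus $T_i=\Gm^{D_i}$ acts on it by scaling the summands.

\begin{lem}\label{anchor}
The scheme $Q_i$ contains the bracket $\kappa_i$ with $c_{2,j}=2$ and all other
coefficients $1$, and this bracket is nilpotent. The orbit map $T_i\to Q_i$ of
$\kappa_i$ is \'etale and surjective. The stabilizer of $\kappa_i$ is the center
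of $\SL(W_i)$.
\end{lem}

\begin{proof}
The summands of degrees $10$, $18$, $34$ and $b_t+1$ (for $t\ge1$) are central
for every invariant bracket. Every bracket raises the degree or lands in degree
$10$, which proves nilpotency.

A double bracket can be nonzero only if the inner bracket has degree $2$, $30$,
$31$, $32$ or $33$. So the Jacobi identity has to be checked only in degrees
$(1,1,j)$, $(1,2,j)$ and $(2,2,j)$ with $29\le j\le32$. In the first case it
reads
$$2c_{1,j}c_{1,j+1}=c_{1,1}c_{2,j}\qquad(29\le j\le32).$$
In the second it reads $c_{1,j+2}c_{2,j}=c_{2,j+1}c_{1,j}$ for $j\le31$, which
follows from the first since $c_{1,1}$ is invertible. In the third it holds
automatically, because forms of degree $2$ commute.

Hence $Q_i$ is a torus, with the coefficients other than the $c_{2,j}$ as
coordinates. There are $13+2i$ of these, so $\dim Q_i=\dim T_i$. In these
coordinates the orbit map is a homomorphism of tori.

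An element $(t_a)$ fixes $\kappa_i$ if and only if $t_c=t_at_b$ for each entry
of the table. Put $\tau=t_1$. The pairs $(1,j)$ give $t_{34}=\tau^5t_{29}$, so
the pair $(5,29)$ gives $t_5=\tau^5$. The pairs $(5,5)$, $(1,9)$, $(9,9)$,
$(1,17)$ and $(17,17)$ then give $t_a=\tau^a$ for $a=10,9,18,17,34$, in this
order. It follows that $t_a=\tau^a$ for all $a\le34$. The last row of the table
extends this to all $a\in D_i$. The one remaining equation comes from
$(b_i,b_i)$, and is $\tau^{\nu_i}=1$. So the kernel is the center of $\SL(W_i)$,
and the orbit map is an isogeny.
\end{proof}

\subsection{The algebras $\g_y$}
Fix $d$, and write $\G_d=[Y/H]$ as before. Let $S=\prod_{i=1}^r\SL(W_i)$, with
Lie algebra $\s$. For $w\in\N^r$, put $\Sym^w=\bigotimes_i\Sym^{w_i}W_i$. Define
$S$-modules
$$\rr=\bigoplus_wE_w\otimes\Sym^w\ \oplus\
\bigoplus_{i=1}^r\ \bigoplus_{a\in D_i,\ a\ge2}{\textstyle\bigwedge^a}W_i,
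\qquad V=\s\oplus\rr .$$
We identify $E_{e_i}\otimes W_i$ with $W_i$ by means of $\xi_i$, so that
$\kk_i\subseteq\rr$. The modules $\Sym^w$, the modules $\bigwedge^aW_i$ with
$a\ge2$, and the simple ideals of $\s$ are absolutely irreducible, nontrivial
and pairwise nonisomorphic.

A graded alternating bracket $y$ on $\bigoplus E_w$ defines a bracket
$$\mu_y(u\otimes\phi,\,u'\otimes\phi')=y(u,u')\otimes\phi\phi'$$
on $\bigoplus E_w\otimes\Sym^w$. We extend it by zero to $\rr$, and do the same
with brackets on the $\kk_i$.

\begin{lem}\label{list}
Over any $\Q$-algebra, an $\s$-equivariant map $\bigwedge^2\rr\to V$ can be
written uniquely as $\mu_y+\sum_i\kappa_i'$, where $y$ is a graded alternating
bracket and $\kappa_i'$ is an invariant alternating bracket on $\kk_i$. In
particular, it takes values in $\rr$. It satisfies the Jacobi identity if and
only if $y$ and all the $\kappa_i'$ do.
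\end{lem}

\begin{proof}
The highest weight of a summand of $V$ has one of three forms. It is a multiple
of $\omega_1$ on every factor; or it is $\omega_a$ with $a\in D_i$, $a\ge2$, on
the $i$th factor and zero on the others; or it is $\omega_1+\omega_{\nu_i-1}$ on
the $i$th factor and zero on the others. We go through the possible products,
with $a,b\ge2$.

By \eqref{p3}, $\Sym^w\otimes\Sym^{w'}$ maps only to $\Sym^{w+w'}$, by
multiplication, and to $\bigwedge^2W_i$ if $w=w'=e_i$. Multiplication is
symmetric, so the first kind of map gives exactly the brackets $\mu_y$.

Every summand of $\Sym^w\otimes\bigwedge^aW_i$ involves $\omega_a$ or
$\omega_{a+1}$ on the $i$th factor, by \eqref{p2}, and $2\le a<a+1\le\nu_i-2$.
So this product maps to $V$ only if $w=e_i$, and then only to
$\bigwedge^{a+1}W_i$.

For $i\ne j$, the module $\bigwedge^aW_i\otimes\bigwedge^bW_j$ is irreducible
and does not occur in $V$.

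By \eqref{p1}, $\bigwedge^aW_i\otimes\bigwedge^bW_i$ contains the adjoint module
only if $a+b=\nu_i$, and contains a nontrivial symmetric power only if
$a+b=\nu_i+1$. Lemma \ref{sumlem} excludes both cases. What is left are the
brackets of Table \ref{sums}. This proves the first assertion.

The values of $\mu_y$ lie in the summands with $\sum w_i\ge2$, on which every
$\kappa'_i$ vanishes. The values of $\kappa_i'$ lie in the $\bigwedge^aW_i$ with
$a\ge2$, on which $\mu_y$ and the other $\kappa'_j$ vanish. So all mixed double
brackets are zero, and the Jacobi identity splits into the identities for
$\mu_y$ and for the $\kappa_i'$. The identity for $\mu_y$ is equivalent to that
for $y$, because $\bigoplus_w\Sym^w$ is a polynomial ring.
\end{proof}

For $y\in Y$ we now define a Lie algebra structure on $V$ by
$$\g_y=\s\ltimes\Bigl(\rr,\ \mu_y+\sum_i\kappa_i\Bigr).$$
The ideal $\rr$ is nilpotent, of class bounded independently of $y$, since mixed
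double brackets vanish. As $V$ has no trivial $\s$-summand, $\g_y$ is perfect
and has trivial center. The group $H$ acts on $V$ through the spaces $E_w$, and
$h\in H$ is an isomorphism $\g_y\to\g_{hy}$. Thus we have a family $\g$ over
$\G_d$.

Let $\I_y$ be the semidirect product of $S$ with the group $\rr$, whose
multiplication is given by the Campbell--Hausdorff formula. It acts on $\g_y$ by
$(u,\sigma)\mapsto\exp(\ad u)\,\sigma$, and over an algebraically closed field
its image is $\Inn(\g_y)$. These groups form a smooth affine $H$-equivariant
group scheme over $Y$, that is, a group scheme $\I$ over $\G_d$.

\section{Comparison with Earlier Constructions}
The idea of encoding arbitrary equations in a moduli problem goes back to Mn\"ev
\cite{Mn}, and was carried through many moduli spaces of algebraic geometry by
Vakil \cite{Va}. Kapovich and Millson \cite{KM} proved universality for
representation varieties of groups, and Proposition \ref{grp} is in their
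spirit. Reineke \cite{Re} showed that every projective variety is a quiver
Grassmannian. In the last two results the group or the quiver changes with the
variety, and stabilizers are not prescribed.

In the other direction, Gordeev and Popov \cite{GP} realized every linear
algebraic group as the automorphism group of a nonassociative algebra, without
control of its deformations. Bragg and Lieblich \cite{BL} found every
Deligne--Mumford gerbe over a finitely generated field among the residual gerbes
of the stack of curves. These results concern one point of a moduli space at a
time.

For Lie algebras, Richardson \cite{Ri} gave rigid examples with $H^2\ne0$.
Carles and Petit \cite{CP} proved a reduction theorem which compares
deformations of an algebraic Lie algebra with invariant deformations of its
nilpotent part. Proposition \ref{open} below is a statement of that type, proved
by the argument of Page and Richardson \cite{PR} for the stability of semisimple
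subalgebras. Blattner \cite{Bl} recently described graded metabelian Lie
algebras by quotients of Quot schemes; these families are not open in $L_n$.

Killing a grading derivation by a bracket which violates the grading is the
mechanism behind the examples of Sato \cite{Sa}, Angelopoulos \cite{An} and
Benayadi \cite{Be}; see also \cite{BW,GOR}. The algebras $\kk_i$ use the same
mechanism. They are designed so that all invariant brackets can be listed, and
so that they can be attached to any graded Lie algebra without affecting its
graded deformations.

\section{Deformations of the Lie Algebras}
Put $n=\dim V$. The two morphisms studied in this section are morphisms of
schemes of finite type over $\Q$. We may therefore test them after extending
scalars to $\C$, on local Artin algebras with residue field $\C$. We use
Whitehead's lemmas, $H^1(\s,M)=H^2(\s,M)=0$ for finite dimensional $M$.

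\subsection{All deformations stay in the family}

\begin{prop}\label{open}
The morphism $\GL(V)\times Y\to L_n$, $(g,y)\mapsto g\cdot\g_y$, is smooth.
\end{prop}

\begin{proof}
Let $R'\to R$ be a surjection of local Artin algebras whose kernel $J$ is killed
by the maximal ideal. Let $\mu$ be a Lie bracket on $V\otimes R'$ which reduces
to $g\cdot\g_y$ over $R$. After lifting $g$, we may assume $g=1$. We must bring
$\mu$ to the form $\g_{y'}$, with $y'$ a lift of $y$, by changes of basis
congruent to $1$ modulo $J$.

The map $(s,s')\mapsto\mu(s,s')-[s,s']$ on $\s$ is a $2$-cocycle with values in
$V\otimes J$. It is a coboundary, so after a change of basis $\s$ is a
subalgebra with its usual bracket.

The difference between $\mu(s,\cdot)$ and the given action of $s$ on $V$ is now
a $1$-cocycle with values in $\Hom(V/\s,V)\otimes J$. It too is a coboundary.
After a second change of basis, which is the identity on $\s$, the action of
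$\s$ on $V\otimes R'$ is the given one.

By the Jacobi identity, the restriction of $\mu$ to $\bigwedge^2\rr$ is now
equivariant. By Lemma \ref{list}, it equals $\mu_{y'}+\sum\kappa_i'$, where
$y'\in Y(R')$ lifts $y$ and $\kappa'_i\in Q_i(R')$ lifts $\kappa_i$. Since
$T_i\to Q_i$ is \'etale, an element of $\prod T_i(R')$ congruent to $1$ modulo
$J$ carries every $\kappa_i'$ to $\kappa_i$. This last change of basis replaces
$y'$ by another lift of $y$.
\end{proof}

\subsection{All isomorphisms are the evident ones}

\begin{prop}\label{isom}
The morphism $(y,h,\gamma)\mapsto(y,hy,\gamma h)$ is an isomorphism from the
scheme of triples with $y\in Y$, $h\in H$, $\gamma\in\I_{hy}$ onto the scheme of
triples $(y,y',\phi)$, where $\phi:\g_y\to\g_{y'}$ is an isomorphism. In
particular, $\I$ acts faithfully on $\g$.
\end{prop}

\begin{proof}
It is enough to prove bijectivity on points with values in a local Artin algebra
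$(R,\m)$. For then the morphism is \'etale and bijective on $\C$-points.

For injectivity, we must show that $\exp(\ad u)\,\sigma=h$ implies $u=0$ and
$\sigma=h=1$. The element $h$ is the identity on $\s$. Working modulo $\rr$, we
see that $\sigma$ is central in $S$. So $\exp(\ad u)$ is the identity on $\s$,
and taking logarithms gives $[u,\s]=0$. Hence $u=0$. Now $\sigma=h$ acts
trivially on every $W_i$, so $\sigma=1$.

For surjectivity, let $\phi:\g_y\to\g_{y'}$ be an isomorphism over $R$. We are
free to compose it with elements of $\I_{y'}(R)$. By Malcev's theorem on the
conjugacy of Levi subalgebras, we may assume that $\phi$ preserves $\s$ modulo
$\m$. The resulting automorphism of $\s$ preserves each simple ideal, because
the numbers $\nu_i$ are distinct. It also preserves the isomorphism class of the
module $V$. Since $W_i$ occurs in $V$ and $W_i^*$ does not, the automorphism is
inner. So we may assume that $\phi$ is the identity on $\s$ modulo $\m$.

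Suppose that $\phi$ is the identity on $\s$ modulo $\m^l$, with $l\ge1$. Then
$\phi-1$ induces a $1$-cocycle on $\s$ with values in $V\otimes\m^l/\m^{l+1}$.
This cocycle has the form $s\mapsto[s_0+u_0,s]$, with $s_0\in\s\otimes\m^l$ and
$u_0\in\rr\otimes\m^l$. Composing with $\exp(-\ad u_0)\exp(-s_0)$ makes $\phi$
the identity on $\s$ modulo $\m^{l+1}$. By induction, we may assume that $\phi$
is the identity on $\s$.

Now $\phi$ commutes with $\s$. By Schur's lemma, it is given by an element of
$H(R)\times\prod_iT_i(R)$. By the uniqueness in Lemma \ref{list}, its component
in $T_i$ fixes $\kappa_i$. So this component comes from the center of
$\SL(W_i)$, by Lemma \ref{anchor}. After composing with a central element of
$S(R)$, we have $\phi=h\in H(R)$, and then $y'=hy$.
\end{proof}

\section{Description of the Moduli Space}\label{desc}
We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{stack}]
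By Proposition \ref{open}, the morphism $Y\to\LL_n$ defined by the $\g_y$ is
smooth. Its image is an open substack, presented by the groupoid
$Y\times_{\LL_n}Y$. By Proposition \ref{isom}, this is also the groupoid
presenting $B_{\G_d}\I$. Hence $\g$ realizes $\G_d$, and its restriction
realizes any open substack of $\G_d$. By Proposition \ref{graded}, every basic
stack is realized.

Conversely, suppose that $\X$ is realized. The morphism $\X\to B_\X\I$ is a
torsor under $\I$, so it is affine. The morphism $B_\X\I\to\LL_n$ is an open
immersion, and $\LL_n\to B\GL_n$ is affine. The composite is quasi-affine, so
$\X$ is basic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The data are defined over a number field $K\subset\C$. By Lemma \ref{basic},
$\X=[X/G]$ is basic over $K$, and hence over $\Q$, since $K$ is finite over
$\Q$. Choose a family realizing it. The stack $\X\times_\Q\C$ is a disjoint
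union indexed by the embeddings of $K$ in $\C$, and we keep the part belonging
to the given embedding. This gives a $G$-equivariant family on $X_\C$, and (1)
holds.

The projection $B_\X\I\to\X$ is a gerbe with a section. It is a homeomorphism,
and it is bijective on isomorphism classes of $\C$-points. This gives (2) and
(3). It also gives $\Aut(\g_x)=\Inn(\g_x)\rtimes G_x$, which is (4). Since $\I$
is smooth, a trivialization of an $\I$-torsor at the closed point of a local
Artin algebra extends to the whole algebra. So $\g_x$ and $x$ have the same
deformation functor, which is (5).
\end{proof}

In our construction, $\I$ is an extension of a product of special linear groups
by a unipotent group, so it has no nontrivial torsors over any field of
characteristic zero. Over every such field, the Lie algebras in the open set
therefore correspond bijectively to the points of $\X$, up to isomorphism. In
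particular, the description holds for real Lie algebras as well.

\subsection{Parameter spaces}
Taking $G$ trivial in Theorem \ref{main} gives the following.

\begin{cor}
Every quasi-projective scheme $X$ over $\Qbar$ is the moduli space of a Zariski
open set of perfect Lie algebras with trivial center and no outer automorphisms.
The base of the miniversal deformation at $x\in X(\C)$ is $\widehat\OO_{X,x}$.
\end{cor}

For instance, every finite dimensional local algebra defined over $\Qbar$ is the
base of the miniversal deformation of a Lie algebra with open orbit. If $X$ is a
smooth curve of genus two, every morphism from a unirational variety to $X$ is
constant. For the corresponding $n$, the $n$ dimensional Lie algebras cannot be
exhausted by countably many families with unirational bases. So the
stratification proposed in \cite{FPa} cannot exist in all dimensions.

\subsection{Jump deformations and symmetry groups}
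By part (3) of Theorem \ref{main}, the closure order on the orbits of any linear
action defined over $\Qbar$ is the order of jump deformations on an open set of
Lie algebras. We may even take $X=L_4$ and $G=\GL_4$. The whole moduli space
found in \cite{FP4} then reappears as an open part of the moduli space in a
higher dimension.

\begin{cor}
Every complex linear algebraic group $G$ is isomorphic to $\Out(\g)$ for a
perfect Lie algebra $\g$ with trivial center. One can choose $\g$ with
$H^2(\g,\g)=0$ if and only if $G$ can be defined over $\Qbar$.
\end{cor}

\begin{proof}
By Chevalley's theorem, $G$ is the stabilizer of a complex point of $\PP(V)$ for
some representation $V$ of some $\GL_N$. Such a representation is defined over
$\Q$, so Theorem \ref{main}(4) applies. If $G$ is defined over $\Qbar$, let it
act on a point instead; then $H^2(\g,\g)=0$ by (5). Conversely, if
$H^2(\g,\g)=0$, the orbit of $\g$ is open in $L_n$ and contains a $\Qbar$-point.
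So $\Out(\g)$ is defined over $\Qbar$.
\end{proof}

\subsection{Residual gerbes}
Bragg and Lieblich \cite[Section 1.2]{BL} ask for natural moduli stacks having
all gerbes with affine inertia among their residual gerbes. Lie algebras provide
such stacks in characteristic zero.

\begin{cor}
Let $K/K_0$ be a finitely generated extension of fields of characteristic zero,
and let $\mathcal H$ be an algebraic gerbe of finite type over $K$ with affine
inertia. Then $\mathcal H$ is the residual gerbe of a point of some
$\G_d\times_\Q K_0$. It is therefore also a residual gerbe of the moduli stack
of Lie algebras over $K_0$, taken modulo inner automorphisms.
\end{cor}

\begin{proof}
Over a finite Galois extension $K'$, the gerbe becomes $BG$. By Lemma
\ref{basic}, it then carries a vector bundle whose classifying morphism to
$B\GL_N$ is quasi-affine. The same is true of the direct sum of the Galois
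conjugates of this bundle, because $B\GL_N$ has affine diagonal and
$B(\GL_N\times\GL_{N'})\to B\GL_{N+N'}$ is affine. This sum descends to
$\mathcal H$, so $\mathcal H$ is basic over $K$.

Hence $\mathcal H=\X\times_RK$ for a basic stack $\X$ over a finitely generated
$\Q$-algebra $R\subseteq K$. We may assume that $R$ generates $K$ as a field
over $K_0$. Then $\Spec K\to\Spec(R\otimes_\Q K_0)$ is a monomorphism, and so is
its base change $\mathcal H\to\X\times_\Q K_0$. Since $\mathcal H$ is reduced
and noetherian with one point, it is a residual gerbe. Now apply Proposition
\ref{graded} and Theorem \ref{stack} to $\X$.
\end{proof}

\section{Conclusions}
In low dimensions, versal deformations reveal a moduli space built from a few
projective orbifolds. We have shown that this simplicity does not persist. Once
the dimension is allowed to grow, every basic stack over $\Q$ appears as an open
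part of the moduli space, with its parameters, singularities, symmetries and
jump deformations intact. Thus no property which is inherited by open subsets
can hold for the moduli of Lie algebras in all dimensions, modulo inner
automorphisms, unless it holds for all basic stacks.

The dimensions in the construction are very large, since even $\kk_1$ contains
$\bigwedge^{57}\C^{104}$. Our method says nothing about the first dimension in
which a given space occurs. It also uses characteristic zero, through
Whitehead's lemmas, and it does not control the cohomology $H^j(\g,\g)$ for
$j\ge3$. Finally, all the algebras $\g_y$ have a large Levi factor. Which stacks
occur as open sets of solvable or of nilpotent Lie algebras is a separate
question, which we have not addressed.

\end{document}
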